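\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\ge_T}
\newcommand{\te}{=_T}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\SigOm}{\Sigma(\omega^{\omega_1})}

\title{The Tukey Order and $\Sigma(\omega^{\omega_1})$: a Diagonal Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\SigOm$ for the countably supported functions from $\omega_1$ to $\omega$, ordered pointwise, and $\K(M)$ for the compact subsets of a space $M$, ordered by inclusion. Gartside and Mamatelashvili proved that $\SigOm$ is not a Tukey quotient of $\K(M)$ for any separable metrizable $M$, and so lies strictly above $\omega^\omega$. We prove this theorem, in the stronger form due to Gartside and Morgan, by a single countable diagonalization. As an application of the method we give a direct proof of the characterization of those $S\subseteq\omega_1$ for which $\K(S)$ is a Tukey quotient of some such $\K(M)$.
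\end{abstract}

\maketitle

\section{Introduction}

Given directed sets $P$ and $Q$, write $P\tr Q$, and call $Q$ a \emph{Tukey quotient} of $P$, when some map from $P$ to $Q$ sends every cofinal set to a cofinal set \cite{Tukey}. We write $P\te Q$ if also $Q\tr P$, and $P>_T Q$ if not. Two kinds of directed set concern us. One is $\K(X)$, the compact subsets of a space $X$ under inclusion. The other consists of functions under the pointwise order, in particular $\omega^\omega$ and the set $\SigOm$ of those $f:\omega_1\to\omega$ which vanish off a countable set.

Both $\omega^\omega$ and $\SigOm$ appear among the ten directed sets studied by Isbell in \cite{Isb}. They were separated by Gartside and Mamatelashvili \cite{GM}, who proved that $\K(M)\not\tr\SigOm$ for every separable metrizable $M$. Later Gartside and Morgan \cite{GMo} showed that $\K(M)$ can be replaced by any directed set carrying a second countable topology in which convergent sequences have bounded subsequences.

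Our aim is a simpler proof of this theorem, in its general form. The proof in \cite{GM} attaches to a supposed quotient map countably many subsets $T_{B,m}$ of $\omega_1$, and establishes three claims. The first is a local boundedness property, the second says that certain intersections $F_\alpha$ of the $T_{B,m}$ are finite, and the third controls the traces of the $T_{B,m}$ on countable sets. A recursion of length $\omega_1$ and a pigeonhole argument then give a contradiction.

From that proof we borrow the sets $T_{B,m}$ (in dual form), the use of convergent sequences, and the test functions which are one-to-one on a countable set. Our observation is that a single test function and a single coordinate can be chosen \emph{in advance}, the function to deal with all the infinite $T_{B,m}$ and the coordinate with all the finite ones. The contradiction is then immediate. The sets $F_\alpha$, the intermediate claims, the recursion and the pigeonhole argument all disappear. (We know the extension in \cite{GMo} by its statement and have not examined its proof, so this comparison is with \cite{GM} only.)

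Section~\ref{background} recalls two standard facts, with proofs, and Section~\ref{main} proves the theorem. In Section~\ref{applications} we turn to a second result of \cite{GM}: a set $S\subseteq\omega_1$ satisfies $\K(M)\tr\K(S)$ for some separable metrizable $M$ exactly when $\cl{S}\setminus S$ is bounded. The original proof combines the theorem above with an elementary submodel argument and a computation of the Tukey class of $\K(S)$. The diagonal method needs none of the three.

\section{Definitions and Basic Facts}\label{background}

\subsection{Tukey maps}
`Bounded' always means bounded above. For $Q'\subseteq Q$, write $P\tr(Q',Q)$ if there is a map $\phi:P\to Q$ such that, for each cofinal $C\subseteq P$, every element of $Q'$ lies below some element of $\phi(C)$. The case $Q'=Q$ is $P\tr Q$, and this is the only case needed before Section~\ref{applications}. For order-preserving $\phi$ it is evidently enough to check $C=P$. We use one half of the classical duality of Tukey and Schmidt \cite{Sch,Tukey}.

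\begin{lemma}\label{dual}
If $P\tr(Q',Q)$ then there is a \emph{Tukey map} $\psi:Q'\to P$, that is, a map such that $A\subseteq Q'$ is bounded in $Q$ whenever $\psi(A)$ is bounded in $P$.
\end{lemma}
\begin{proof}
Let $\phi$ witness the hypothesis. For $q\in Q'$ the set $\{p:\phi(p)\not\ge q\}$ is not cofinal in $P$, so there is $\psi(q)\in P$ such that $p\ge\psi(q)$ implies $\phi(p)\ge q$. If $p$ bounds $\psi(A)$ then $\phi(p)$ bounds $A$.
\end{proof}

\subsection{Topological directed sets}
Following \cite{GMo}, a directed set with a topology is \emph{CSBS} if each convergent sequence has a bounded subsequence. (This condition is also part of the definition of a basic order in \cite{ST}.) No separation axioms are assumed.

\begin{lemma}\label{examples}
Each of $\omega^\omega$, $\omega_1\times\omega^\omega$ and $\K(M)$, for $M$ separable metrizable, has a second countable CSBS topology.
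\end{lemma}
\begin{proof}
Give $\omega^\omega$ the product topology. A convergent sequence takes finitely many values in each coordinate, so it is bounded. Every sequence in $\omega_1$ is bounded, so for $\omega_1\times\omega^\omega$ we may give the first factor the indiscrete topology.

Give $\K(M)$ the topology with basic open sets $\K(V)$, for $V$ open in $M$. By compactness it suffices to use those $V$ which are finite unions from a countable base of $M$, so this topology is second countable. Suppose $K_n\to K$. Given an open cover of $K\cup\bigcup_nK_n$, finitely many of its members cover $K$. They also cover all but finitely many $K_n$, and the remaining $K_n$ are compact. So $K\cup\bigcup_nK_n$ is compact, and it bounds the sequence.
\end{proof}

\section{Position of $\SigOm$ in the Tukey Order}\label{main}

\begin{theorem}[Gartside--Mamatelashvili, Gartside--Morgan]\label{Sigma}
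If $P$ is a second countable CSBS directed set, then $P\not\tr\SigOm$.
\end{theorem}
\begin{proof}
By Lemma~\ref{dual} it suffices to show that an arbitrary $\psi:\SigOm\to P$ is not a Tukey map. Let $\B$ be a countable base for $P$. For $B\in\B$ and $m\in\omega$ put
\[
T_{B,m}=\{\alpha\in\omega_1 : g(\alpha)\le m \text{ for all } g\in\psi^{-1}(B)\}.
\]
As there are only countably many of these sets, we can choose
\begin{itemize}
\item[(a)] an $\alpha\in\omega_1$ which belongs to none of the finite ones, and
\item[(b)] an $f\in\SigOm$ which is unbounded on each of the infinite ones.
\end{itemize}
(For (b), take a countably infinite subset of each infinite $T_{B,m}$, and let $f$ be one-to-one on the union of these subsets and zero elsewhere.)

Let $B_0\supseteq B_1\supseteq\cdots$ be members of $\B$ forming a local base at $\psi(f)$. For each $n$ we have $f\le n$ on $T_{B_n,n}$, because $\psi(f)\in B_n$. So $T_{B_n,n}$ is finite by (b), and omits $\alpha$ by (a). In other words, there is $g_n\in\SigOm$ with
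\[
\psi(g_n)\in B_n \quad\text{and}\quad g_n(\alpha)>n.
\]
The sequence $(\psi(g_n))_n$ converges to $\psi(f)$, so it has a bounded subsequence. But $(g_n)_n$ has no bounded subsequence. Hence $\psi$ is not a Tukey map.
\end{proof}

The statements in \cite{GM} follow at once.

\begin{cor}
(1) If $M$ is separable metrizable then $\K(M)\not\tr\SigOm$.

(2) $\SigOm>_T\omega^\omega$ and $\SigOm>_T\omega_1\times\omega^\omega$.
\end{cor}
\begin{proof}
The map $f\mapsto(\sup\{\alpha:f(\alpha)\ne0\},\,f{\restriction}\omega)$ is order-preserving with cofinal image, so $\SigOm\tr\omega_1\times\omega^\omega\tr\omega^\omega$. For the rest apply Theorem~\ref{Sigma} and Lemma~\ref{examples}.
\end{proof}

\section{Applications}\label{applications}

We now make the same two choices, a point avoiding the small sets and an element defeating the large ones, with $\K(S)$ in place of $\SigOm$. Throughout, $S$ is a subspace of $\omega_1$ with the order topology, closures are taken in $\omega_1$, and `cub' means closed and unbounded. Identifying points with singletons, we regard $S$ as a subset of $\K(S)$.

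\subsection{Necessary conditions}
Fix a CSBS directed set $P$ with a countable base $\B$. Given a Tukey map $\psi$ from a subset of $\K(S)$ into $P$, let
\[
G_B=\bigcup\{L:\psi(L)\in B\}\subseteq S \qquad (B\in\B).
\]
Unions of this kind come from Cascales, Orihuela and Tkachuk \cite{cot}, and are also used in \cite{GM}.

\begin{lemma}\label{closure}
For each $p\in P$ we have $\bigcap\{\cl{G_B}:p\in B\in\B\}\subseteq S$.
\end{lemma}
\begin{proof}
Let $\xi$ be in the intersection, and let $(B_n)_n$ be a decreasing local base at $p$ drawn from $\B$. Since $\omega_1$ is first countable, there are $\xi_n\in G_{B_n}$ converging to $\xi$. Pick $L_n\ni\xi_n$ with $\psi(L_n)\in B_n$. Then $\psi(L_n)\to p$, so some subsequence of $(\psi(L_n))_n$ is bounded. The corresponding $L_n$ lie in a single compact $L\subseteq S$. As $L$ is closed in $\omega_1$, it contains $\xi$.
\end{proof}

\begin{prop}\label{necessary}
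(1) If $P\tr(S,\K(S))$ then $S$ is bounded or contains a cub set.

(2) If $P\tr\K(S)$ then $\cl{S}\setminus S$ is bounded.
\end{prop}
\begin{proof}
In both parts we may assume that $S$ is unbounded. Take a Tukey map $\psi$ from Lemma~\ref{dual}, with domain $S$ in (1) and $\K(S)$ in (2).

(1) Choose $\alpha\in S$ outside all the bounded $G_B$. If $\psi(\{\alpha\})\in B\in\B$ then $\alpha\in G_B$, so $\cl{G_B}$ is cub. The intersection of these countably many cub sets is cub, and by Lemma~\ref{closure} it is contained in $S$.

(2) Let $(A_n)_{n\in\omega}$ list, with repetitions allowed, $S$ and all those sets $S\setminus G_B$ which are unbounded. By (1), $S$ contains a cub set, so there is $\delta\in S\cap\bigcap_n\cl{A_n}$. Choose $\xi_n\in A_n$ converging to $\delta$. Then $L=\{\delta\}\cup\{\xi_n:n\in\omega\}$ is in $\K(S)$ and meets every $A_n$.

If $\psi(L)\in B\in\B$ then $S\setminus G_B$ misses $L$, and so is bounded. Let $\beta<\omega_1$ bound all of these countably many sets. Then $\cl{S}\subseteq[0,\beta]\cup\cl{G_B}$ whenever $\psi(L)\in B\in\B$, and Lemma~\ref{closure} gives $\cl{S}\subseteq[0,\beta]\cup S$.
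\end{proof}

\subsection{The characterizations}
The converses are the easy directions. They rest on a known fact (see \cite{Kcal}), whose proof we include for completeness.

\begin{lemma}\label{rationals}
$\K(\Q)\tr\omega_1\times\omega^\omega$.
\end{lemma}
\begin{proof}
Fix irrationals $r_n\to0$. For $K\in\K(\Q)$ let $h(K)<\omega_1$ be its Cantor--Bendixson height, and let $g_K(n)$ be the least $k\in\omega$ such that $K$ misses $(r_n-2^{-k},r_n+2^{-k})$. The map $K\mapsto(h(K),g_K)$ is order-preserving. The heights are unbounded because every countable successor ordinal embeds in $\Q$. Given $g\in\omega^\omega$, take rationals $q_n$ with $|q_n-r_n|<2^{-n-g(n)}$. Then $K=\{0\}\cup\{q_n:n\in\omega\}$ is compact and $g_K\ge g$. Taking unions of two compact sets, we see that the image is cofinal.
\end{proof}

\begin{theorem}[Gartside--Mamatelashvili]
Let $S\subseteq\omega_1$.

(1) Some separable metrizable $M$ has $\K(M)\tr(S,\K(S))$ if and only if $S$ is bounded or contains a cub set.

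(2) Some separable metrizable $M$ has $\K(M)\tr\K(S)$ if and only if $\cl{S}\setminus S$ is bounded.

In each case one may take $M=\Q$.
\end{theorem}
\begin{proof}
Necessity follows from Proposition~\ref{necessary} and Lemma~\ref{examples}. For sufficiency, by Lemma~\ref{rationals} we need only an order-preserving $\phi:\omega_1\times\omega^\omega\to\K(S)$ whose image covers $S$ in case (1) and is cofinal in case (2).

Suppose $R=\cl{S}\setminus S$ is bounded. Fix an injection $j:R\to\omega$, and a decreasing open local base $(V_{\xi,k})_k$ at each $\xi\in R$. Put
\[
\phi(\alpha,g)=\big(\cl{S}\cap[0,\alpha]\big)\setminus\bigcup_{\xi\in R}V_{\xi,g(j(\xi))}.
\]
This is a compact subset of $S$, and it increases with $(\alpha,g)$. Any compact subset of $S$ is bounded and misses a neighborhood of each point of $R$, so the image of $\phi$ is cofinal. This proves (2), and also (1) for bounded $S$.

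Suppose finally that $S$ contains a cub set $C$. Here the construction is essentially that of \cite{GM}. The maximal intervals of $\omega_1\setminus C$ are open and countable. Choose $e:S\to\omega$ which is zero on $C$ and one-to-one on the part of $S$ in each such interval. Then $S_n=\{\xi\in S:e(\xi)\le n\}$ contains $C$ and meets each of the intervals in a finite set, so it is closed in $\omega_1$. Hence $\phi(\alpha,g)=S_{g(0)}\cap[0,\alpha]$ is as required.
\end{proof}

\end{document}
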